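\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Trim}{\mathrm{Trim}}

\title{A Simpler FPTAS for the Knapsack Problem\\ With a Cardinality Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $K$-item knapsack problem asks for a most profitable set of at most $K$ out of $n$ items whose weight fits a budget. Li and Lee gave a \emph{fully polynomial time approximation scheme} (FPTAS) for it with running time\footnote{$\tO$ suppresses factors polylogarithmic in $n$ and $1/\eps$.} $\tO(n+z^2/\eps^2)$ and space $O(n+z^2/\eps)$, where $z=\min\{K,1/\eps\}$. Their proof handles large items by a fast two-dimensional convolution, and small items by continuous relaxations and Lagrangian duality.

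We give a short, self-contained proof of their theorem, including its refined time bound $\tO(n+(z^2/\eps)\min\{n,1/\eps\})$. Our main algorithm merges profit classes along a binary tree by brute force, and keeps one lightest set for each rounded pair of cardinality and profit. It treats all items alike, uses no linear programming and no fast convolution, and needs only $O(n)+\tO(z/\eps)$ space. When $n\le 1/\eps$ or $K$ is polylogarithmic, the textbook dynamic program completes the proof.
\end{abstract}

\section{Introduction}

In the \emph{0-1 knapsack problem} we are given a budget $W\ge0$ and a set $E$ of $n$ items, where item $e$ has a \emph{profit} $p_e\ge 0$ and a \emph{weight} $w_e\ge 0$. The \emph{$K$-item knapsack problem} ($K$KP) also limits the number of chosen items by an integer $1\le K\le n$. Writing $p(S)=\sum_{e\in S}p_e$, and similarly for other item values, the problem is to find a set attaining
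\[
\OPT=\max\{p(S)\mid S\subseteq E,\ w(S)\le W,\ |S|\le K\}.
\]
A set that satisfies both constraints is \emph{feasible}. The problem arises in processor scheduling, and in column generation for cutting stock with cardinality constraints~\cite{CKPP,MH}.

\paragraph{Complexity of knapsack problems.}
An FPTAS returns, for any $\eps\in(0,1)$, a feasible set of profit at least $(1-\eps)\OPT$ in time polynomial in the input size and $1/\eps$. With a single constraint, time $\tO(n+1/\eps^2)$ suffices~\cite{CLMZ,Mao}. With two arbitrary packing constraints, an FPTAS would imply P $=$ NP~\cite{MC}. The $K$KP lies between these two problems.

\subsection{Theoretical motivations and contributions}

\paragraph{Known results for $K$KP.}
Caprara, Kellerer, Pferschy and Pisinger~\cite{CKPP} obtained the first FPTAS by scaling the profits and running a dynamic program. Mastrolilli and Hutter~\cite{MH} combined arithmetic and geometric rounding to get two schemes that trade time against space. Li and Lee~\cite{LL} then matched the smaller of the two space bounds while removing a factor of about $K$ from the main term of the running time. Table~\ref{tab} lists these bounds. The existence of an FPTAS has since been extended to laminar matroids~\cite{DKS}.

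To our knowledge, the argument of Li and Lee is still the only proof of their bounds, and it has many parts. For items of large profit, it discretizes a two-dimensional convolution, cuts the search space into slices, and searches each slice using a monotonicity property of the minimizers. For items of small profit, it builds two continuous relaxations. Evaluating the second takes weight rounding, a concavity lemma and a search over Lagrange multipliers. A last step divides both constraints between the two kinds of items. This suggests a question: \emph{can the same bounds be reached by an elementary algorithm that treats all items alike?}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Reference}&\textbf{Year}&\textbf{Time}&\textbf{Space}\\\hline\hline
\cite{CKPP}&2000&$O(nK^2/\eps)$&$O(n+K^3/\eps)$\\\hline
\cite{MH}, first scheme&2006&$O(n+Kz^2/\eps^2)$&$O(n+z^3/\eps)$\\\hline
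\cite{MH}, second scheme&2006&$O(n+(Kz^2+z^4)/\eps^2)$&$O(n+z^2/\eps)$\\\hline
\cite{LL}&2019&$\tO(n+z^4+(z^2/\eps)\min\{n,1/\eps\})$&$O(n+z^2/\eps)$\\\hline
Theorem~\ref{thm:tree}&2026&$\tO(n+z^2/\eps^2)$&$O(n)+\tO(z/\eps)$\\\hline
Theorem~\ref{thm:main}&2026&$\tO(n+(z^2/\eps)\min\{n,1/\eps\})$&$O(n+z^2/\eps)$\\\hline
\end{tabular}
\caption{FPTASs for $K$KP, with $z=\min\{K,1/\eps\}$. The term $z^4$ in the bound of~\cite{LL} is dominated by the term after it, since $z\le\min\{n,1/\eps\}$.}
\label{tab}
\end{table}

\paragraph{Our contributions.}
We answer the question with Algorithm~\ref{alg}, whose analysis consists of one induction (Lemma~\ref{lem:error}) and one count (Lemma~\ref{lem:size}). It runs in $\tO(n+z^2/\eps^2)$ time, and it improves the space term $z^2/\eps$ to $\tO(z/\eps)$. Two details of the theorem of~\cite{LL} then remain: the refined time bound when $n\le1/\eps$, and the absence of logarithms from the space bound when $K$ is very small. The textbook dynamic program supplies both. Theorem~\ref{thm:main} is the resulting full statement. All our algorithms are deterministic and output the chosen set, and the proofs rely on no cited result.

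\subsection{Technique Overview}

We round the profits into $r=\tO(1/\eps)$ classes and merge the classes along a balanced binary tree. Each node keeps a table of sets, indexed by cardinality and profit. Two observations keep the tables small.

\emph{The cardinality can be rounded.} A set with $(1+\eps)K$ items is repaired by dropping its least profitable items, which loses at most an $\eps$ fraction of its profit. So we only track the cardinality up to a factor close to $1$, and it takes $\tO(z)$ values however large $K$ is. This replaces the whole treatment of small items.

\emph{The cardinality almost determines the profit.} We place the classes at the leaves in order of profit. Below a node that spans $c$ classes, all profits agree up to a factor $(1+\eps)^c$, so each rounded cardinality is compatible with only $\tO(c)$ rounded profits. The table has $\tO(cz)$ entries, and trying all pairs at all $r/c$ nodes of a level costs $\tO(rcz^2)\le\tO(z^2/\eps^2)$. This replaces the fast convolution.

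The ingredients have precedents. Rounding profits and keeping one representative per cell go back to Ibarra and Kim~\cite{IK} and Lawler~\cite{Lawler}, and our preprocessing is essentially that of~\cite{MH,LL}. Merging approximate tables along a balanced tree is used by Chan~\cite{Chan}. Bringmann, Kulik and W\k{e}grzycki~\cite{BKW} adapt his techniques to several constraints, with slack in all but one. Discarding items to repair a slightly violated budget is a standard device; see, for example,~\cite{GZ}. The second observation is a multiplicative version of one that Koiliaris and Xu~\cite{KX} use for subset sum: for numbers in a short interval, the pairs (sum, cardinality) lie in a narrow strip. What we add is that these ideas together give the bounds of~\cite{LL} directly.

\section{Item Preprocessing}\label{sec:pre}

As in the works in Table~\ref{tab}, a number occupies one word and an arithmetic operation takes one step. We remove all items with $w_e>W$ or $p_e=0$, and return $\emptyset$ if none is left. The largest remaining profit then satisfies $0<p_{\max}\le\OPT$. Throughout, $\Lambda=\log_2(2n/\eps)$.

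\begin{definition}[Geometric rounding]\label{def:round}
Scale the profits so that $p_{\max}=K/\eps$, and delete the items of profit less than $1$. For every other item, let $\bar p_e$ be $p_e$ rounded down to a power of $1+\eps$. Let $r\ge1$ be the least power of two that exceeds $\log_{1+\eps}(K/\eps)$. The \emph{classes} are
\[
\C_j=\{e\mid \bar p_e=(1+\eps)^j\},\qquad 0\le j<r .
\]
\end{definition}

The classes partition the remaining items, some may be empty, and $r=O(\Lambda/\eps)$.

\begin{proposition}\label{prop:round}
Some feasible set $T^*$ of remaining items has $\bar p(T^*)\ge(1-2\eps)\OPT$.
\end{proposition}
\begin{proof}
Put $\bar p_e=0$ for deleted items. Then $\bar p_e\ge(1-\eps)p_e-1$ for every item. Sum this over an optimal solution, which has at most $K=\eps p_{\max}\le\eps\OPT$ items, and leave out its deleted items.
\end{proof}

\section{Algorithm for Merging the Classes}\label{sec:tree}

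\subsection{An algorithm based on trimming}

Take the complete binary tree whose leaves are $\C_0,\dots,\C_{r-1}$, from left to right. The leaves have level $1$ and the root has level $h=1+\log_2r=O(\Lambda)$. Let $E_v$ be the union of the classes below node $v$. Set $\beta=1+\eps/(2h)$, so that
\begin{equation}\label{eq:beta}
\beta^{h}\le 1+\eps\le\beta^{2h}.
\end{equation}
The first inequality holds because $\beta^h\le\exp(\eps/2)\le1+\eps$, and the second is Bernoulli's inequality.

\begin{definition}[Trimming]
The \emph{signature} of a nonempty set $S$ is the pair
\[
\big(\lfloor\log_\beta|S|\rfloor,\ \lfloor\log_\beta\bar p(S)\rfloor\big),
\]
and the empty set has a signature of its own. Given a family of \emph{candidate} sets, the operation $\Trim$ discards those with more than $(1+\eps)K$ items. Of the rest, it keeps one lightest set of each signature.
\end{definition}

\begin{algorithm}[H]
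\caption{Merge and trim}\label{alg}
Form the classes of Definition~\ref{def:round} and sort each class by weight\;
\For{each leaf $v$}{
$\F_v\leftarrow\Trim\{\text{the $k$ lightest items of }E_v\mid 0\le k\le|E_v|\}$\;}
\For{each internal node $v$, bottom up, with children $u$ and $u'$}{
$\F_v\leftarrow\Trim\{A\cup B\mid A\in\F_u,\ B\in\F_{u'}\}$\;}
$S^*\leftarrow$ a set in $\F_{\mathrm{root}}$ that maximizes $\bar p$ subject to $w(S^*)\le W$\;
\Return the set $S_o$ of the $\min\{K,|S^*|\}$ most profitable items of $S^*$\;
\end{algorithm}

\subsection{Approximation error analysis}

Each level of the tree costs a factor $\beta$ in cardinality and in profit, and nothing in weight.

\begin{lemma}\label{lem:error}
Let $v$ be a node of level $t$. For every $T\subseteq E_v$ with $|T|\le K$, there is a set $S\in\F_v$ with
\[
w(S)\le w(T),\qquad |S|\le\beta^{t}|T|,\qquad \bar p(S)\ge\beta^{-t}\bar p(T).
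\]
\end{lemma}
\begin{proof}
We use induction on $t$. First we find a candidate $R$ at $v$ that satisfies the three inequalities with $t-1$ in place of $t$. If $v$ is a leaf, all items of $E_v$ have the same rounded profit, so the $|T|$ lightest ones will do. If $v$ has children $u$ and $u'$, let $R$ be the union of the two disjoint sets that the induction hypothesis gives for $T\cap E_u$ and $T\cap E_{u'}$, and add their inequalities.

By~\eqref{eq:beta}, $|R|\le\beta^hK\le(1+\eps)K$. Hence $\Trim$ keeps a set $S$ that has the signature of $R$ and is no heavier. Equal signatures give $|S|\le\beta|R|$ and $\bar p(S)\ge\bar p(R)/\beta$.
\end{proof}

\subsection{Complexity analysis}

The next lemma is where the order of the leaves matters.

\begin{lemma}\label{lem:size}
If there are $c$ classes below $v$, then $|\F_v|=O(cz\Lambda^3)$.
\end{lemma}
\begin{proof}
We count the signatures of nonempty sets $S\subseteq E_v$ with $|S|\le2K$. The first coordinate takes at most $\min\{2K,\,1+\log_\beta(2K)\}=O(z\Lambda^2)$ values, because $\log_\beta(2K)=O(h\Lambda/\eps)$. Fix its value $a$. If the classes below $v$ are $\C_j,\dots,\C_{j+c-1}$, then
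\[
\beta^{a}(1+\eps)^{j}\le\bar p(S)\le\beta^{a+1}(1+\eps)^{j+c-1}.
\]
By~\eqref{eq:beta}, these two bounds differ by a factor of at most $\beta^{1+2h(c-1)}$. So the second coordinate takes at most $2+2h(c-1)=O(c\Lambda)$ values.
\end{proof}

\begin{theorem}\label{thm:tree}
Algorithm~\ref{alg}, run with $\eps/4$ in place of $\eps$, returns a feasible set of profit at least $(1-\eps)\OPT$. It takes $\tO(n+z^2/\eps^2)$ time and $O(n+z\Lambda^5/\eps)$ space.
\end{theorem}
\begin{proof}
We analyze the algorithm as written and prove the ratio $1-4\eps$. Replacing $\eps$ by $\eps/4$ changes $z$ and $\Lambda$ only by constant factors.

\emph{Profit.} Apply Lemma~\ref{lem:error} at the root to the set $T^*$ of Proposition~\ref{prop:round}. By~\eqref{eq:beta}, it shows that $S^*$ exists and that $\bar p(S^*)\ge\bar p(T^*)/(1+\eps)$. Since $|S^*|\le(1+\eps)K$, the last line keeps at least a $1/(1+\eps)$ fraction of the items of $S^*$, and hence of its profit. So $S_o$ is feasible and
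\[
p(S_o)\ge\frac{\bar p(S^*)}{1+\eps}\ge\frac{1-2\eps}{(1+\eps)^2}\,\OPT\ge(1-4\eps)\OPT .
\]

\emph{Representation.} A set is stored in $O(1)$ words: its cardinality, rounded profit and weight, together with either the number $k$ (at a leaf) or pointers to $A$ and $B$. Candidates are generated one at a time. Each is compared with the current holder of its signature, which is kept in a balanced search tree. Rounded logarithms are found by binary search and repeated squaring. A candidate therefore costs $\tO(1)$ time, and only the survivors occupy space. At the end we list $S^*$ by following pointers, in $O(n+r)$ time.

\emph{Time and space.} The preprocessing and the leaves take $\tO(n+r)$ time. A level whose nodes span $c$ classes has $r/c$ nodes. By Lemma~\ref{lem:size} it stores $O(rz\Lambda^3)$ sets, and if it is internal it examines $(r/c)\cdot\tO((cz)^2)\le\tO(r^2z^2)$ candidates. There are $h=O(\Lambda)$ levels and $r=O(\Lambda/\eps)$, which gives both bounds.
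\end{proof}

\section{Dynamic Programming for Small $n$ or $K$}\label{sec:dp}

For the two remaining cases we use the dynamic program of~\cite{CKPP}, with the pruning of equal profits from~\cite{MH}. The solution is recovered by Hirschberg's halving method~\cite{Hirschberg}, which Pferschy~\cite{Pferschy} applied to knapsack problems. Nothing in this section is new, and we include the proof for completeness.

\begin{lemma}\label{lem:dp}
A feasible set of profit at least $(1-\eps)\OPT$ can be found in $\tO(n+(K^2/\eps)\min\{n,K^2/\eps\})$ time and $O(n+K^2/\eps)$ space.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dp}.
\end{proof}

\section{Putting the Pieces Together}\label{sec:main}

We can now prove the main theorem of Li and Lee~\cite{LL}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for $K$KP that returns a feasible set of profit at least $(1-\eps)\OPT$, using $O(n+z^2/\eps)$ space and time
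\[
\tO\Big(n+\frac{z^2}{\eps}\cdot\min\{n,\eps^{-1}\}\Big)\le\tO\Big(n+\frac{z^2}{\eps^2}\Big).
\]
\end{theorem}
\begin{proof}
If $n\le1/\eps$, then $z=K$ and Lemma~\ref{lem:dp} gives both bounds.

Now let $n>1/\eps$. Then $\Lambda=O(\log n)$, and the required time is $\tO(n+z^2/\eps^2)$. If $z=K\le\Lambda^5$, Lemma~\ref{lem:dp} again suffices, since $K^4/\eps^2=\tO(1/\eps^2)$. Otherwise we use Theorem~\ref{thm:tree}, and only its space term $z\Lambda^5/\eps$ needs checking. Either $z>\Lambda^5$, and this term is at most $z^2/\eps$; or $z=1/\eps\le\Lambda^5$, and it is at most $\Lambda^{15}=O(n)$.
\end{proof}

\section{Conclusion}

The bounds of~\cite{LL} follow from brute-force merging, once the cardinality is rounded and the classes are merged in order of profit. The same argument lowers the space to $O(n)+\tO(z/\eps)$ at running time $\tO(n+z^2/\eps^2)$. Our final repair step relies on the constraint $|S|\le K$ being an inequality. The variant with exactly $K$ items, which~\cite{LL} discusses separately from the main theorem, is not treated here.

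\appendix

\section{Proof of Lemma~\ref{lem:dp}}\label{app:dp}

\paragraph{Rounding.}
We start from the unrounded instance, in which every single item is feasible. Theorem~\ref{thm:tree} with accuracy $1/2$ gives a value $P$ with $\OPT/2\le P\le\OPT$, in $\tO(n)$ time and $O(n)$ space. Put
\[
q_e=\Big\lfloor \frac{Kp_e}{\eps P}\Big\rfloor,\qquad Q=\Big\lfloor\frac{2K}{\eps}\Big\rfloor .
\]
Every feasible set $S$ has $q(S)\le Q$. The rounding loses at most $\eps P/K$ profit per item, so a feasible set that maximizes $q$ has profit at least $\OPT-\eps P\ge(1-\eps)\OPT$. Among items with equal $q_e$ it never hurts to take the lightest, so we keep only the $K$ lightest of each value. This leaves $m\le\min\{n,K(Q+1)\}$ items.

\paragraph{The table.}
For a set $I$ of items and integers $0\le x\le Q$ and $0\le k\le K$, let $\phi_I(x,k)$ be the least weight of a set $S\subseteq I$ with $q(S)=x$ and $|S|=k$. It is $\infty$ if there is no such set, or if an argument is negative. For $e\notin I$,
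\[
\phi_{I\cup\{e\}}(x,k)=\min\{\phi_I(x,k),\ \phi_I(x-q_e,k-1)+w_e\}.
\]
So the table $\phi_I$ can be computed in $O(|I|KQ)$ time and $O(KQ)$ space. We compute it for the set $I$ of all $m$ items, and choose $(x,k)$ with $\phi_I(x,k)\le W$ and $x$ as large as possible.

\paragraph{Recovering the set.}
It remains to find a set attaining $\phi_I(x,k)$. If $|I|=1$, we take the item exactly when $k=1$. Otherwise we split $I$ into halves $I_1$ and $I_2$, compute their tables, and scan them for $(x',k')$ with
\[
\phi_{I_1}(x',k')+\phi_{I_2}(x-x',k-k')=\phi_I(x,k).
\]
Such a pair exists, and it is any minimizer of the left side. We erase the tables and recurse on the two halves with these targets. The item sets at one depth of the recursion are disjoint, so each of the $O(\log 2m)$ depths costs $O(mKQ)$ time. Only a constant number of tables exist at any moment. In total we use $\tO(n+mKQ)$ time and $O(n+KQ)$ space, as claimed. \qed

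\end{document}
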